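\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}.}

\begin{document}
\title{Panics, Cascades, and a Universal Exponent\\ in Dynamic Bank Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify clustered withdrawals in the mean-field bank run game with Brownian private states. In any equilibrium, a cluster that follows some strategic withdrawals is of one of two types. Before a panic at date $T$, the withdrawal rate diverges like $(T-t)^{-0.216\ldots}$, with an exponent that depends on no parameter of the model. Before a cascade, withdrawals accelerate faster, and the density of marginal depositors reaches exactly a critical value. Every panic can be postponed in a better equilibrium, so the latest-run equilibrium has none. Both types occur. With affine payoffs, a hazard-rate condition is necessary and sufficient for clusters to be absent at every volatility.
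\end{abstract}

\section{Introduction}

A run removes a large share of a bank's deposits at one moment. Dianetti, Ferrari, Hu, and Xing (2026), henceforth DFHX, explain how this can happen when all shocks are gradual and private: depositors who are close to leaving build up inside the bank, and their joint exit justifies itself. DFHX solve a model with two depositor types in closed form. In that model, aggregate outflows give no sign of the coming cluster. When private states diffuse, their evidence for clusters is numerical.

Three questions are therefore open in the diffusive model. Do clusters really occur, and for which populations? Does anything observable happen before them? And can a run that better coordination would have delayed be told apart from one that it would not? The questions are hard because today's withdrawal boundary depends on all future withdrawals, while today's withdrawals depend on the whole past boundary. Equilibria are not explicit, and there may be a continuum of them.

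Our main result, Theorem \ref{thm:main}, applies to every equilibrium. It shows that once strategic withdrawals have begun, there are exactly two ways to approach a cluster. In a \emph{panic}, the mass that leaves during the last $s$ units of time is asymptotic to a constant times $s^{0.784\ldots}$. The exponent comes from a zero of a parabolic cylinder function. It does not depend on preferences, volatility, the initial distribution, the strength of the complementarity, or the equilibrium being played. In a \emph{cascade}, this mass is of larger order than $s^{1/2}$, and the density of marginal depositors reaches precisely the level at which each withdrawal triggers one more. A panic can always be postponed in an equilibrium that all depositors weakly prefer. The panic exponent therefore identifies a coordination failure from outflows that precede the run.

We then determine when clusters occur (Theorem \ref{thm:when}). The criterion compares the hazard rate of the initial distribution with a hazard rate built from payoffs. If it fails and volatility is low, even the latest-run equilibrium has a cluster, and a whole interval of cluster dates is sustainable. If it holds and payoffs are affine, all equilibria are smooth at every volatility. We also prove that clusters occur in the numerical example of DFHX.

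\medskip
The paper relates to three literatures. The first concerns the origin of runs. Diamond and Dybvig (1983) stress beliefs, Gorton (1988) stresses fundamentals, and Goldstein and Pauzner (2005) connect the two. Our distinction rests on the path of withdrawals before the run. Johansen, Ledoit, and Sornette (2000) propose power laws before market crashes by analogy with critical phenomena. Here the power law and its exponent follow from optimal waiting.

The second is the theory of mean-field games of optimal stopping. Existence is treated by Carmona, Delarue, and Lacker (2017), Bertucci (2018), Bouveret, Dumitrescu, and Tankov (2020), and Dianetti, Ferrari, Fischer, and Nendel (2023). We take the lattice argument from the last paper and from DFHX. Nutz (2018) obtains explicit equilibria, which can jump, when incentives are monotone in time and waiting has no option value. Souganidis, Xu, and Zariphopoulou (2026) study the free boundaries of a learning game whose interaction is smoothed in time. We know of no earlier classification of the jumps of a stopping game with diffusive states.

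The third is the supercooled Stefan problem, which is the affine version of our model with myopic depositors. Blow-up is studied by Herrero and Vel\'azquez (1996) and Hambly, Ledger, and S{\o}jmark (2019), and uniqueness under weak feedback by Ledger and S{\o}jmark (2020). Delarue, Nadtochiy, and Shkolnikov (2022) and Mu\~noz (2025) develop the regularity theory of solutions whose jumps are as small as possible. Mu\~noz shows that the boundary density at a continuity time is zero or critical, and he bounds the number of singular times by the oscillation of the density. Cuchiero, Rigger, and Svaluto-Ferro (2023) show that the minimal solution has minimal jumps. Lemma \ref{lem:smooth} and Propositions \ref{prop:postpone} and \ref{prop:one} are forward-looking analogues of these results. In the Stefan problem the boundary is a function of the current loss. In ours it solves an obstacle problem, and the panic law is created by that difference. Two ingredients of the law are classical: the square-root boundary of a stopping problem near its deadline (Miroshnichenko, 1975; Lamberton and Villeneuve, 2003), and the exit exponents of Breiman (1967).

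Section \ref{sec:model} sets out the model, and Section \ref{sec:char} describes the withdrawal boundary. Section \ref{sec:clusters} contains the main results. Section \ref{sec:robust} treats the example of DFHX, a common state, and empirical content, and Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Depositors and Payoffs}

We use the continuous-state model of DFHX with an infinite horizon. A depositor's private state is $X_t=X_0+\sigma B_t$, where $\sigma>0$ and $B$ is a Brownian motion independent of $X_0$. She discounts at rate $\beta(X_t)$, earns interest $r$ and a convenience yield $\delta(X_t)$, and must withdraw for exogenous reasons at rate $\nu\ge0$. If the withdrawn share is $m_t$, the bank fails at rate $\eta m_t$, with $\eta>0$, and then repays $\gamma\in[0,1)$ per dollar. Put
\[
\alpha=(1-\gamma)\eta,\qquad \psi(x)=\frac{r+\delta(x)-\beta(x)}{\alpha},
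\]
\[
f(x,m)=\alpha\big(\psi(x)-m\big),\qquad q(x,m)=\nu+\beta(x)+\eta m.
\]
Thus $\psi(x)$ is the withdrawn share at which type $x$ breaks even. As in Lemma 1 of DFHX, the net value of staying is
\begin{equation}\label{eq:V}
V(t,x)=\sup_{\tau}\E\int_0^{\tau}e^{-\int_0^u q(x+\sigma B_a,\,m_{t+a})\,da}\,f(x+\sigma B_u,m_{t+u})\,du.
\end{equation}

The following assumptions hold throughout. The function $\beta$ is smooth, bounded, Lipschitz and nonincreasing, with $\beta_0:=\inf\beta>0$. The function $\psi$ is smooth and Lipschitz, $\psi'>0$, and $\psi(\bar x)=1$ for some $\bar x$. The initial state is integrable and has a bounded density $\phi$, and $\P(X_0>\bar x)>0$.

\subsection{Mean-Field Equilibrium}

Let $\cM$ be the complete lattice of nondecreasing right-continuous paths $m:[0,\infty)\to[0,1]$.

\begin{definition}
An equilibrium is a path $m\in\cM$ such that $m_t=1-e^{-\nu t}\P(\tau>t)$ for all $t$, where $\tau$ is an optimal withdrawal time at date $0$ given $m$. A cluster is a jump of $m$ at a date $T>0$.
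\end{definition}

\subsection{Discussion of Assumptions}

\paragraph{Specifications.} The logistic discount rate of DFHX is covered. So is their alternative with heterogeneous convenience yields. Its simplest case has $\beta$ constant and $r+\delta(x)=x$, so that $\psi(x)=x/\alpha$. We call this the \emph{affine specification}.

\paragraph{Safe depositors.} Types above $\bar x$ stay whatever others do, like the patient depositors in the two-type model. Hence $m_t<1$ in equilibrium.

\section{Equilibrium Characterization}\label{sec:char}

\subsection{The Withdrawal Boundary}

Let $\ell(a)=\psi^{-1}(a)$ be the myopic boundary, with $\ell(a)=-\infty$ if $a\le\inf\psi$. Let $\underline\ell(a)$ be the optimal boundary when $m\equiv a$.

\begin{lem}\label{lem:basic}
Fix $m\in\cM$. The value $V$ is continuous, nondecreasing in $x$, and nonincreasing in $t$ and in $m$. It vanishes exactly on $\{x\le b_t\}$, where $b$ is nondecreasing and right-continuous, and
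\[
\underline\ell(m_t)\le b_t\le\ell(m_t).
\]
The only optimal withdrawal time is $\tau=\inf\{t:X_t\le b_t\}$. If $a>\inf\psi$, then $\underline\ell(a)$ is finite and tends to $\ell(a)$ as $\sigma\to0$.
\end{lem}

Equilibria are therefore the fixed points of the nondecreasing map $\cR(m)_t=1-e^{-\nu t}\P(\tau>t)$. By Tarski's theorem, each order interval of $\cM$ that $\cR$ maps into itself contains an equilibrium. There is also a smallest equilibrium, which DFHX call the latest-run equilibrium.

We write $g(t,\cdot)$ for the density of depositors who remain after date $t$, and $g(t-,\cdot)$ for the density just before. The latter is positive above $b_{t-}$. Hence an equilibrium $m$ and its boundary $b$ jump at the same positive dates.

\subsection{The Option Value of Waiting}

Let $\sn$ and $\sN$ be the standard normal density and distribution function. Let $c_*\approx0.639$ be the unique root in $(0,1)$ of
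\begin{equation}\label{eq:cstar}
c^3\,\sN(c)=(1-c^2)\,\sn(c).
\end{equation}

\begin{lem}\label{lem:option}
Let an equilibrium have a cluster at $T$, with $x_0:=b_{T-}>-\infty$. Then $\psi(x_0)=m_{T-}$, and there is a constant $C$ such that, for small $s>0$,
\[
\ell(m_{T-s})-c_*\sigma\sqrt s-Cs^{3/4}\ \le\ b_{T-s}\ \le\ x_0-c_*\sigma\sqrt s+Cs^{3/4}.
\]
\end{lem}

The marginal depositor normally accepts a negative flow because her state may recover. A coming cluster gives her a deadline, and this option loses its value. Accordingly, call a date $t>0$ with $b_{t-}>-\infty$ \emph{regular} if $\psi(b_{t-})<m_{t-}$, and \emph{singular} if $\psi(b_{t-})=m_{t-}$.

\begin{lem}\label{lem:smooth}
In any equilibrium:
\begin{enumerate}
\item[(i)] $m$ and $b$ are $C^\infty$ near every regular date;
\item[(ii)] if $T$ is singular but is not a cluster date, then $g(T,b_T+)\ge\psi'(b_T)$.
\end{enumerate}
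\end{lem}

We call $\psi'$ the \emph{critical density}. A withdrawal of mass $dm$ moves the myopic boundary by $dm/\psi'$. At density $\psi'$, that move removes a further mass $dm$.

\section{Clustered Withdrawals}\label{sec:clusters}

\subsection{Panics and Cascades}

Let $D_k$ be the parabolic cylinder function of order $k$, and define
\begin{equation}\label{eq:kappa}
\kappa:=\min\{k>0:\ D_k(-c_*)=0\}\approx0.568.
\end{equation}
The decimal values are for orientation only. The proofs use just $0<c_*<1$ and $0<\kappa<1$.

\begin{thm}[Classification of clusters]\label{thm:main}
Let an equilibrium have a cluster at $T$, with $x_0:=b_{T-}>-\infty$. Exactly one of the following holds.
\begin{enumerate}
\item[(P)] \emph{Panic.} The path $m$ is smooth on an interval $(T-\epsilon,T)$, and there are $A_1,A_2\in(0,\infty)$ such that, as $s,y\downarrow0$,
\[
\dot m_{T-s}\sim A_1\,s^{-(1-\kappa)/2},\qquad x_0-b_{T-s}\sim c_*\sigma\sqrt s,\qquad g(T-,x_0+y)\sim A_2\,y^{\kappa}.
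\]
\item[(C)] \emph{Cascade.} The marginal density is critical, $g(T-,x_0+)=\psi'(x_0)$, and
\[
\lim_{s\downarrow0}\frac{m_{T-}-m_{T-s}}{\sqrt s}=\infty,\qquad
\limsup_{s\downarrow0}\frac{m_{T-}-m_{T-s}}{\sqrt{2s\log\log(1/s)}}\ge\sigma\psi'(x_0).
\]
\end{enumerate}
\end{thm}

The hypothesis $b_{T-}>-\infty$ says that some depositors withdraw strategically before $T$. It can fail only for the first cluster. By Lemma \ref{lem:basic}, it always holds if $\inf\psi<0$, or if $\inf\psi=0$ and $\nu>0$.

In a panic, the feedback from current withdrawals is negligible in the last moments. What moves the boundary is the expiry of the option to wait. On short time scales, each marginal depositor faces the same problem of stopping the integral of a Brownian motion before a deadline. The slope of her payoff does not affect when she stops, and volatility scales her boundary and her state alike. This is why no parameter enters the exponent. In a cascade, the option value is negligible instead, and current withdrawals drive one another.

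\begin{prop}\label{prop:postpone}
If the equilibrium $m$ has a panic at $T$, then for each $\epsilon>0$ there is an equilibrium $\tilde m\le m$ that stays below $m_{T-}+\epsilon$ until a date strictly after $T$. Every depositor weakly prefers $\tilde m$ to $m$. In particular, the latest-run equilibrium has no panic.
\end{prop}

\subsection{When Clusters Occur}

For $x<\bar x$, define
\[
H(x)=\frac{\P(X_0>x)}{1-\psi(x)}.
\]
If private states never moved, the boundary $x$ would be self-consistent at date $t$ exactly when $H(x)=e^{\nu t}$. The function $H$ increases where the hazard rate of $X_0$ is below $\psi'/(1-\psi)$.

\begin{thm}[Criterion for clusters]\label{thm:when}
Let $\nu>0$.
\begin{enumerate}
\item[(i)] In the affine specification, suppose that $H\vee1$ is nondecreasing. Then, for every $\sigma>0$, every equilibrium is $C^\infty$ on $(0,\infty)$. If $H$ is strictly increasing and $\eta\le2(\nu+\beta)$, the equilibrium is also unique.
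\item[(ii)] In any specification, suppose that $H\vee1$ is not nondecreasing. Choose $x'<x''$ and $0<T_1<T_2$ with
\[
H(x'')<e^{\nu T_1}<e^{\nu T_2}<H(x').
\]
For all small $\sigma$, the latest-run equilibrium has a cluster, and for each $T\in[T_1,T_2]$ there is an equilibrium with $m_{T-}\le\psi(x')<\psi(x'')\le m_T$. If $H>1$ on $[x',\bar x)$, then every equilibrium has a cluster.
\item[(iii)] In (ii), suppose also that $\phi$ is continuous, $\inf\psi<0$, and $H'>0$ on $[\ell(0),x']$. Then, for small $\sigma$, these clusters at dates $T\in[T_1,T_2]$ are panics, and the clusters of the latest-run equilibrium are cascades.
\end{enumerate}
\end{thm}

In the affine specification, clusters are thus absent at every volatility if and only if $H\vee1$ is nondecreasing. The next result limits their number, at any volatility and in any equilibrium.

\begin{prop}\label{prop:one}
In the affine specification with $\nu\ge0$ and log-concave $\phi$, every equilibrium has at most one singular date. It is $C^\infty$ at all other positive dates.
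\end{prop}

For a normal population the threshold is explicit.

\begin{cor}\label{cor:gauss}
Take the affine specification with $\nu>0$ and $X_0\sim\mathcal N(\mu_0,\sigma_0^2)$, and let
\[
\alpha_c=\mu_0+\sigma_0\sqrt{\pi/2}.
\]
If $\alpha\le\alpha_c$, no equilibrium has a cluster, for any $\sigma$. If $\alpha_c<\alpha\le2\mu_0$ and $\sigma$ is small, the latest-run equilibrium has exactly one cluster, which is a cascade. Moreover, each date in a nondegenerate interval is then the date of the only cluster of some equilibrium, and that cluster is a panic.
\end{cor}

An interval of self-fulfilling dates, as in the two-type model of DFHX, thus survives when states diffuse. The approach to these dates differs observably from the approach to the run in the latest-run equilibrium.

\section{Robustness and Empirical Relevance}\label{sec:robust}

\subsection{No Exogenous Withdrawals, and a Common State}

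The numerical example of DFHX has $\nu=0$, $\psi(x)=1.25/(1+e^{-2x})$ and $X_0\sim\mathcal N(0,1/4)$.

\begin{prop}\label{prop:example}
In this example, for any $\sigma>0$, every equilibrium other than $m\equiv0$ vanishes on an initial interval and leaves zero by a cluster. Every sufficiently late date is the date of the first cluster in some equilibrium.
\end{prop}

Here no type would ever leave an intact bank. The first cluster has $b_{T-}=-\infty$, the one case outside Theorem \ref{thm:main}, and it arrives unannounced. With any positive $\nu$, the theorem applies to every cluster.

Next, let payoffs depend on $X_t+Z_t$, where $Z$ is an independent, publicly observed Brownian motion that starts at zero and has volatility $\sigma_Z>0$. Equilibrium now requires $m_t=1-e^{-\nu t}\P(\tau>t\mid\mathcal F^Z_t)$.

\begin{prop}\label{prop:common}
Assume the hypotheses of Theorem \ref{thm:when}(ii) and fix $\epsilon>0$. If $\sigma$ and $\sigma_Z$ are small, there is an event of probability at least $1-\epsilon$ with the following property. For each $T\in[T_1,T_2]$, some equilibrium satisfies $m_{T-}\le\psi(x')<\psi(x'')\le m_T$ on that event.
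\end{prop}

A common state therefore need not remove clusters or multiplicity. This is consistent with the uniqueness result of DFHX, which concerns regular threshold equilibria of the two-type model.

\subsection{Empirical Implications}

Consider the ratio $\log(m_{T-}-m_{T-s})/\log s$ as $s\downarrow0$. At a regular date with positive outflows, it tends to $1$. Before a panic, it tends to $(1+\kappa)/2\approx0.784$. Before a cascade, its upper limit is at most $1/2$. The comparison needs only aggregate deposit data and no calibration. It is asymptotic, however, and the theorem does not say how long the relevant window is. It also concerns clusters whose date depositors foresee, rather than runs set off by public news.

\section{Conclusion and Policy Implications}\label{sec:concl}

When private states diffuse, clusters can be unavoidable, and a hazard-rate comparison tells us when to expect them. Once strategic withdrawals have begun, every cluster is preceded by a diverging average withdrawal rate, in one of two forms.

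DFHX caution that the level of outflows can understate fragility. Our results show that the acceleration of outflows is informative. The panic exponent certifies that a better equilibrium exists, so measures aimed at expectations have something to achieve. A run in the latest-run equilibrium cannot be delayed by coordination, and calls for a change in payoffs, such as a lower $\eta$.

We have not determined the exact rate in a cascade, the number of clusters outside Proposition \ref{prop:one}, or the analogue of Theorem \ref{thm:main} with a common state.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bertucci, C. (2018). Optimal stopping in mean field games, an obstacle problem approach. \emph{J. Math. Pures Appl.} 120.

Bouveret, G., Dumitrescu, R., and Tankov, P. (2020). Mean-field games of optimal stopping: a relaxed solution approach. \emph{SIAM J. Control Optim.} 58.

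Breiman, L. (1967). First exit times from a square root boundary. \emph{Proc. Fifth Berkeley Symp.} II, part 2.

Carmona, R., Delarue, F., and Lacker, D. (2017). Mean field games of timing and models for bank runs. \emph{Appl. Math. Optim.} 76.

Cuchiero, C., Rigger, S., and Svaluto-Ferro, S. (2023). Propagation of minimality in the supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33.

De Angelis, T. and Stabile, G. (2019). On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.} 57.

Delarue, F., Nadtochiy, S., and Shkolnikov, M. (2022). Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3.

Diamond, D. and Dybvig, P. (1983). Bank runs, deposit insurance, and liquidity. \emph{J. Polit. Econ.} 91.

Dianetti, J., Ferrari, G., Fischer, M., and Nendel, M. (2023). A unifying framework for submodular mean field games. \emph{Math. Oper. Res.} 48.

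Dianetti, J., Ferrari, G., Hu, Y., and Xing, H. (2026). Latent fragility and clustered withdrawals in dynamic banks runs. arXiv:2607.22317.

Goldstein, I. and Pauzner, A. (2005). Demand-deposit contracts and the probability of bank runs. \emph{J. Finance} 60.

Gorton, G. (1988). Banking panics and business cycles. \emph{Oxford Econ. Pap.} 40.

Hambly, B., Ledger, S., and S{\o}jmark, A. (2019). A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} 29.

Herrero, M. and Vel\'azquez, J. (1996). Singularity formation in the one-dimensional supercooled Stefan problem. \emph{European J. Appl. Math.} 7.

Johansen, A., Ledoit, O., and Sornette, D. (2000). Crashes as critical points. \emph{Int. J. Theor. Appl. Finance} 3.

Ladyzhenskaya, O., Solonnikov, V., and Ural'tseva, N. (1968). \emph{Linear and Quasilinear Equations of Parabolic Type}. AMS.

Lamberton, D. and Villeneuve, S. (2003). Critical price near maturity for an American option on a dividend-paying stock. \emph{Ann. Appl. Probab.} 13.

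Ledger, S. and S{\o}jmark, A. (2020). Uniqueness for contagious McKean--Vlasov systems in the weak feedback regime. \emph{Bull. Lond. Math. Soc.} 52.

Miroshnichenko, T. (1975). Optimal stopping of the integral of a Wiener process. \emph{Theory Probab. Appl.} 20.

Mu\~noz, S. (2025). Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.

Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12.

Nutz, M. (2018). A mean field game of optimal stopping. \emph{SIAM J. Control Optim.} 56.

Peskir, G. and Shiryaev, A. (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.

Souganidis, P., Xu, R., and Zariphopoulou, T. (2026). The microstructure of information through mean field learning interaction. arXiv:2611.10244.
\par}

\appendix
\numberwithin{equation}{section}

\section{The depositor's problem}

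Constants $c,C,\theta>0$ may change from line to line. We rescale the state so that $\sigma=1$, except in the proof of Lemma \ref{lem:basic} and in Appendix \ref{app:other}. For a depositor who starts at $(t,x)$, the letters $u$ and $\tau$ denote elapsed time.

\subsection{Proof of Lemma \ref{lem:basic}}

We have $0\le V\le C(1+|x|)$, uniformly for bounded $\sigma$. Continuity follows by dominated convergence, since $m$ has countably many jumps. Let $\Gamma_u$ be the discount factor in \eqref{eq:V}. By the general theory of optimal stopping (Peskir and Shiryaev, 2006),
\[
Y_u=\Gamma_uV_u+\int_0^u\Gamma_af_a\,da
\]
is a continuous supermartingale. It is a martingale up to any optimal time, and the first zero of $V_u$ is the smallest optimal time.

We first prove a \emph{comparison principle}. Consider two problems with adapted flows $f^1\le f^2$ and discount rates $q^1\ge q^2\ge c>0$. The ratio $R=\Gamma^2/\Gamma^1$ is nondecreasing. If $\tau$ is optimal for the first problem, Fubini's theorem gives
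\[
V^2_0\ge\E\int_0^\tau R_u\Gamma^1_uf^1_u\,du=V^1_0+\E\int_0^\tau\Gamma^1_uV^1_u\,dR_u\ge V_0^1.
\]
This yields the monotonicity of $V$ and $b$, and the bound $b_t\ge\underline\ell(m_t)$. The set $\{V=0\}$ is closed, so $b$ is right-continuous. If $\psi(x)>m_t$, a short wait is profitable, so $b_t\le\ell(m_t)$.

Because $b$ is nondecreasing, $X$ enters the interior of $\{V=0\}$ immediately after reaching that set. In the interior, $f<0$ and $Y$ strictly decreases. A continuous martingale cannot do so on an interval. Hence no later time is optimal.

In $\{V>0\}$, the value is a strong solution of $V_t+\frac12\sigma^2V_{xx}=qV-f$. Since $V_t\le0\le V$, we get $\sigma^2V_{xx}\ge-2f$ in distributions for almost every $t$, and for every $t$ by taking limits from the right. As $V$ is nonnegative and nondecreasing in $x$, for $\lambda>0$ we obtain
\begin{equation}\label{eq:nondeg}
x-y\ge b_t\ \text{ and }\ f(x,m_t)\le-\lambda\quad\Longrightarrow\quad V(t,x)\ge\lambda y^2/\sigma^2\qquad(y\ge0).
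\end{equation}
Taking $m\equiv a$ and $x=\ell(a)-\epsilon$ gives $\underline\ell(a)\ge\ell(a)-\epsilon-C_\epsilon\sigma$. This proves the last claim. \qed

\subsection{Proof of Lemma \ref{lem:option}}

\step{Step 1} Let $x_1=b_T$, and take $x\in(x_0,x_1)$. From $(T-s,x)$, the optimal time equals $s$ except with exponentially small probability. Hence
\[
0<V(T-s,x)=\alpha\big(\psi(x)-m_{T-}\big)s+o(s).
\]
Letting $x\downarrow x_0$ gives $\psi(x_0)\ge m_{T-}$. Lemma \ref{lem:basic} gives the reverse inequality.

\step{Step 2} Let $v(s,y)=\sup_{\tau\le s}\E\int_0^\tau(y+B_u)\,du$. We claim that $v=0$ for $y\le-c_*\sqrt s$, and that otherwise
\[
v(s,y)=sy+A\,\E\big[((y+B_s)^-)^3\big],\qquad A^{-1}=3\,\E\big[((c_*-B_1)^+)^2\big].
\]
This expression solves $v_s=\frac12v_{yy}+y$. The choice of $A$ makes its $y$-derivative vanish at $y=-c_*\sqrt s$, and \eqref{eq:cstar} makes its value vanish there. It is strictly convex in $y$, hence positive above the curve. The flow is negative below the curve, so It\^o's formula verifies the claim. By scaling,
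\begin{equation}\label{eq:vquad}
v(s,-c_*\sqrt s+e)\ge c\sqrt s\,e^2\qquad(0\le e\le\sqrt s).
\end{equation}

\step{Step 3} For $a\in\{m_{T-s},m_{T-}\}$, let $V^a$ be the value when $m$ is replaced by $a$ before $T$. By comparison, it suffices to show that the boundary of $V^a$ at $T-s$ is $\ell(a)-c_*\sqrt s+O(s^{3/4})$. For $u\le s$ and $|y|\le\sqrt s$,
\begin{equation}\label{eq:approx}
V^a\big(T-u,\ell(a)+y\big)=\alpha\psi'(\ell(a))\,v(u,y)+O(s^2).
\end{equation}
Indeed, linearizing $\psi$ and dropping the discount each cost $O(s^2)$. The terminal value contributes an exponentially small amount, because $V(T,\cdot)$ vanishes below $x_1$ and $\ell(a)\le x_0<x_1$.

Let $e=Ks^{3/4}$, with $K$ large and $s$ small. By \eqref{eq:vquad} and \eqref{eq:approx}, $V^a>0$ at date $T-s$ and $y=-c_*\sqrt s+e$. Start instead from $y=-c_*\sqrt s-e$, and let $\zeta=e^2\wedge\inf\{u:|B_u|=e/2\}$. Up to time $\zeta$ we have $v=0$, $V^a\le Cs^2$ and $f\le-c\sqrt s$. For any stopping time $\tau$,
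\[
2\,\E[\tau\wedge\zeta]=\E\big[B^2_{\tau\wedge\zeta}+\tau\wedge\zeta\big]\ge\tfrac14e^2\,\P(\tau\ge\zeta).
\]
The payoff of $\tau$ is therefore at most $(C-cK^2)s^2\,\P(\tau\ge\zeta)\le0$. So $V^a=0$ at this starting point. \qed

\subsection{Time increments of the value}

Let $\tau$ be optimal from $(t,x)$, and put $\Delta_u=m_{t+h+u}-m_{t+u}$. For any horizon $L>0$,
\begin{equation}\label{eq:incr}
\begin{split}
V(t,x)-V(t+h,x)\le{}&C\int_0^Le^{-\beta_0u}\,\E[1+|X_u|;\tau>u]\,\Delta_u\,du\\
&+\E\big[V(t+L,X_L)-V(t+h+L,X_L);\,\tau>L\big].
\end{split}
\end{equation}
For $L=\infty$, the last term is absent. To prove this, let $V'_u=V(t+h+u,X_u)$. The shifted problem has flow $f_u-\alpha\Delta_u$ and discount rate $q_u+\eta\Delta_u$. Hence
\[
\Gamma_uV'_u+\int_0^u\Gamma_a\big(f_a-(\alpha+\eta V'_a)\Delta_a\big)\,da
\]
is a supermartingale. Subtract it from $Y$ at time $\tau\wedge L$, and use $V_\tau=0\le V'_\tau$.

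Since $\int_0^\infty\Delta_u\,du\le h$, a first consequence is
\begin{equation}\label{eq:lipV}
0\le V(t,x)-V(t+h,x)\le Ch(1+|x|).
\end{equation}
With $y=x-b_t$, the time $\tau$ is at most the hitting time of the level $b_t$. Therefore
\begin{equation}\label{eq:surv}
\P(\tau>u)\le y/\sqrt u,\qquad \E[X_u-b_t;\tau>u]\le y.
\end{equation}

\section{The density of remaining depositors}

Let $p=e^{\nu t}g$, and let $W$ be a standard Brownian motion. Time reversal gives, for $x>b_{t-}$,
\begin{equation}\label{eq:rev}
p(t-,x)=\E\big[\phi(x+W_t);\ x+W_u\ge b_{t-u}\text{ for }0<u\le t\big],
\end{equation}
and $p(t,x)=p(t-,x)1_{\{x>b_t\}}$. The weak inequality is allowed because a forward path that touches $b$ crosses it at once. In $\{x>b_t\}$, the function $p$ is bounded and positive and solves the heat equation.

Given an equilibrium and a date $T>0$ with $x_0=b_{T-}>-\infty$, we always write $x_1=b_T$ and
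\[
d(s)=x_0-b_{T-s},\qquad \Pi(s)=\P(T-s<\tau<T),
\]
\[
M(s)=m_{T-}-m_{T-s}=e^{-\nu T}\Pi(s)+O(s).
\]

\begin{lem}\label{lem:zeroone}
The limit $g_0=g(T-,x_0+)$ exists. If $g_0=0$, then $M(s)=o(d(s)+\sqrt s)$. If $g_0>0$, then
\[
M(s)\sim g_0\,d(s),\qquad \frac{d(s)}{\sqrt s}\to\infty,\qquad \limsup_{s\downarrow0}\frac{d(s)}{\sqrt{2s\log\log(1/s)}}\ge1.
\]
\end{lem}

\begin{proof}
As $x\downarrow x_0$, the events in \eqref{eq:rev} decrease to the event for $x=x_0$, and $\phi(x+W_T)$ converges in $L^1$. So $p_0=e^{\nu T}g_0$ exists and equals the right side of \eqref{eq:rev} at $(T,x_0)$. Let
\[
k(s)=\P\big(W_u<-d(u)\text{ for some }u\in(0,s]\big).
\]
By Blumenthal's law, $k(0+)\in\{0,1\}$.

Suppose that $k(0+)=1$. Almost every path has a time $u$ with $x_0+W_u<b_{T-u}$. Then $x+W_{u-s}<b_{T-u}$ for all $(s,x)$ near $(0,x_0)$. Thus $p_0=0$, and $p(T-s,x)\to0$ as $(s,x)\to(0+,x_0)$. Consequently
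\[
\Pi(s)\le\int_{b_{T-s}}^\infty p(T-s,x)\,\P\Big(x+\min_{[0,s]}B\le x_0\Big)dx=o\big(d(s)+\sqrt s\big).
\]

Suppose that $k(0+)=0$. Then $p_0>0$, by the Markov property and the positivity of $p$. Since $\sN(-d(s)/\sqrt s)\le k(s)$, we have $d(s)/\sqrt s\to\infty$. The bound on the upper limit follows from the law of the iterated logarithm.

Fix $a\in(0,1)$ and $K>1$, and put $e=d(s)$. A reversed path from $(T-s,x_0-ae)$ is killed by the time it reaches date $T-Ke^2$ only if
\[
W_u<-(1-a)\max\{e,d(u)\}\quad\text{for some }u\le Ke^2.
\]
After Brownian scaling, this barrier is $-(1-a)\max\{1,d(e^2u)/e\}$. It is monotone and tends to $-\infty$ for each $u>0$, so the killing probability tends to zero. The same holds for the path from $(T,x_0)$, because $k(Ke^2)\to0$. At date $T-Ke^2$, the laws of the two unkilled paths differ in total variation by $O(K^{-1/2})+o(1)$. Hence $p(T-s,x_0-ae)\to p_0$. By bounded convergence,
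\[
\Pi(s)=\int_{b_{T-s}}^{x_0}p(T-s,x)\,dx+O(\sqrt s)\sim p_0\,d(s).\qedhere
\]
\end{proof}

Next, let $\xi$ be the Ornstein--Uhlenbeck process $d\xi_a=-\frac12\xi_a\,da+dW_a$. On $L^2(\sn(z)dz)$, with norm $\|\cdot\|$, define
\[
P^c_hw(z)=\E_z\Big[w(\xi_h);\ \min_{[0,h]}\xi\ge-c\Big].
\]
We use the classical spectral facts for this Dirichlet semigroup (see Breiman, 1967). It is compact and self-adjoint. Its norm $e^{-\kappa(c)h/2}$ is a simple eigenvalue, where $\kappa(c)$ is the least positive zero of $k\mapsto D_k(-c)$. The normalized eigenfunction $G_c$ is proportional to $e^{z^2/4}D_{\kappa(c)}(z)1_{\{z>-c\}}$ and is positive on $(-c,\infty)$. The function $\kappa(\cdot)$ is positive and strictly decreasing, with $\kappa(0)=1$. Thus $\kappa=\kappa(c_*)\in(0,1)$.

\begin{lem}\label{lem:OU}
For $h\in[1,2]$, we have $\|P_h^{c+\epsilon}-P_h^{c-\epsilon}\|\le C\epsilon^{1/6}$. In particular, $\kappa(\cdot)$ is continuous.
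\end{lem}

\begin{proof}
Take $\xi$ stationary, and let $E=\{|\min_{[0,h]}\xi+c|\le\epsilon\}$. Given $W$, the minimum increases in $\xi_0$ with slope at least $e^{-1}$. So $\P(E)\le C\epsilon$. For standard normal variables with correlation in $[0,2/3]$, the hypercontractive inequality of Nelson (1973) states that
\[
\E|F_1(\xi_0)F_2(\xi_h)|\le\|F_1\|_{L^{5/3}}\|F_2\|_{L^{5/3}}.
\]
It applies because $e^{-h/2}<2/3$. With $F_i=|w_i|^{6/5}$, H\"older's inequality gives
\[
\E\big[|w_1(\xi_0)w_2(\xi_h)|;E\big]\le\|w_1\|\,\|w_2\|\,\P(E)^{1/6}.\qedhere
\]
\end{proof}

\section{Proofs of regularity and classification}

We use two local estimates from Ladyzhenskaya, Solonnikov, and Ural'tseva (1968, Chapter IV). Let $w$ be a bounded solution of
\[
\pm w_t=\tfrac12w_{yy}+a_1w_y+a_0w+F\qquad\text{in }y>0
\]
that vanishes continuously at $y=0$.
\begin{enumerate}
\item[(E1)] If $a_1,a_0,F$ are bounded, then $w_y$ is locally H\"older continuous up to $y=0$, with norm controlled by these bounds and $\sup|w|$.
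\item[(E2)] If $a_1,a_0,F\in C^{k,k/2}$ for a non-integer $k>0$, then $w\in C^{k+2,k/2+1}$ locally, up to $y=0$.
\end{enumerate}
We apply them in the coordinate $y=x-b_t$, which adds a drift $\pm\dot b$.

\subsection{Proof of Lemma \ref{lem:smooth}(i)}

A regular date is not a cluster date, by Lemma \ref{lem:option}. So it has a neighborhood $I$ on which $f(\sup_Ib,m_t)\le-\lambda<0$. We shrink $I$ as needed.

\step{Step 1} Let $y=b_{t+h}-b_t$. By \eqref{eq:nondeg},
\begin{equation}\label{eq:ysq}
\lambda y^2\le V(t,b_{t+h})-V(t+h,b_{t+h}).
\end{equation}
By \eqref{eq:lipV}, $b$ is H\"older continuous of order $1/2$, say with constant $K$.

\step{Step 2} By \eqref{eq:rev}, for a small fixed $\epsilon>0$ and all $y>0$,
\[
p(t,b_t+y)\le C\,\P\big(W_u\ge-(K+1)\sqrt u\text{ for }y^2\le u\le\epsilon\big)\le Cy^{\theta},
\]
where $\theta=\kappa(K+1)$. The last bound holds because $e^{-a/2}W_{e^a}$ is a stationary copy of $\xi$. Hence
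\[
m_{t+h}-m_t\le\nu h+C\int_0^\infty y^\theta\,\P\Big(y+\min_{[0,h]}B\le K\sqrt h\Big)dy\le Ch^{(1+\theta)/2}.
\]

\step{Step 3} Let $j(u)=e^{-\beta_0u}(1+u^{-1/2})$. By \eqref{eq:incr}, \eqref{eq:surv} and Fubini's theorem,
\begin{equation}\label{eq:hy}
V(t,b_t+y)-V(t+h,b_t+y)\le Cy\int_t^{t+h}\!\!\int_{(a,\infty)}j(u-a)\,dm_u\,da\le Cyh.
\end{equation}
The inner integral is bounded because $m$ is locally H\"older of order greater than $1/2$. Together with \eqref{eq:ysq}, this shows that $b$ is Lipschitz. (For a related probabilistic route to Lipschitz boundaries, see De Angelis and Stabile, 2019.)

\step{Step 4} By (E1), $p_x$ is H\"older continuous up to the boundary. Conservation of mass gives
\begin{equation}\label{eq:flux}
\dot m_t=\nu(1-m_t)+\tfrac12g_x(t,b_t),
\end{equation}
so $\dot m$ is H\"older continuous. The function $w=-V_t$ solves
\[
w_t+\tfrac12w_{xx}-qw+(\alpha+\eta V)\dot m=0,
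\]
and $0\le w\le C(x-b_t)$ by \eqref{eq:hy}. By (E1), $w_x$ is H\"older continuous up to the boundary. Thus $V_{xt}=-w_x$ and $V_{xx}=2(w+qV-f)$ extend continuously to it.

Use the optimal time $\tau$ for $(t,b_t+y)$ also from $(t,b_t)$. As $\beta$ and $\psi$ are Lipschitz, \eqref{eq:surv} gives
\[
V(t,b_t+y)\le Cy\,\E\int_0^\tau e^{-\beta_0u}(1+u)(1+|X_u|)\,du\le Cy^2\qquad(y\le1).
\]
Hence $V_x(t,b_t)=0$. Differentiating this identity yields
\begin{equation}\label{eq:stefan}
\dot b_t=-\frac{w_x(t,b_t)}{2f(b_t,m_t)},
\end{equation}
so $\dot b$ is H\"older continuous too. Suppose now that $\dot b,\dot m\in C^{k/2}$ for a non-integer $k>0$. Apply (E2) to $p$ and $V$, and then to $w$. Equations \eqref{eq:flux} and \eqref{eq:stefan} give $\dot b,\dot m\in C^{(k+1)/2}$. Induction completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:smooth}(ii)}

Suppose that $g_0<\psi'(x_0)$. Bounding the boundary on $[T,T+h]$ by $b_{T+h}$, and using $\psi(b_{T+h})\le m_{T+h}$, we get
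\[
\big(\psi'(x_0)+o(1)\big)(b_{T+h}-x_0)\le m_{T+h}-m_T\le\big(g_0+o(1)\big)\big(b_{T+h}-x_0+\sqrt h\big).
\]
So $m_{T+h}-m_T=O(\sqrt h)$, and it is $o(\sqrt h)$ if $g_0=0$. In the latter case
\[
V(T,x_0)\ge\alpha\psi'(x_0)\,v(h,0)-o(h^{3/2})>0
\]
for small $h$, which contradicts $x_0=b_T$.

Thus $g_0>0$ and $M(s)\sim g_0d(s)$. Fix $a\in(g_0/\psi'(x_0),1)$. Then $f(x_0-ad(s),m_{T-s})\le-c\,d(s)$ for small $s$. By \eqref{eq:nondeg},
\[
S(R):=V(T-R^2,x_0+R)\ge c\,d(R^2)^3.
\]
Lemma \ref{lem:zeroone} now gives $R^3+R^2d(R^2)=o(S(R))$.

Fix a small $R_0$. Let $R\to0$ along a sequence for which $S(R)/R^3$ is the maximum of $S(R')/R'^3$ over $R'\in[R,R_0]$. Put $J(y)=V(T+2R^2,x_0+y)$. Monotonicity and linear growth of $V$ give
\[
J(y)\le CS(R)(1+|y|/R)^3.
\]
Waiting from $(T,x_0)$ until $T+2R^2$ is not profitable, so $\E J(B_{2R^2})\le CR^3$. On the other hand,
\[
S(R)\le\E J(R+B_{3R^2})+CR^2\big(R+M(R^2)\big).
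\]
Let $\Lambda$ be the likelihood ratio of $\mathcal N(R,3R^2)$ to $\mathcal N(0,2R^2)$. Under the latter law, $\Lambda^2(1+|y|/R)^3$ has a finite mean that does not depend on $R$. The Cauchy--Schwarz inequality gives
\[
\E J(R+B_{3R^2})\le C\big(R^3S(R)\big)^{1/2}.
\]
Hence $S(R)=o(S(R))$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\step{Step 1: the two cases} We have $x_0-\ell(m_{T-s})\sim M(s)/\psi'(x_0)$. Lemmas \ref{lem:basic} and \ref{lem:option} therefore give
\begin{equation}\label{eq:dM}
d(s)=\big(1+o(1)\big)\frac{M(s)}{\psi'(x_0)}+O(\sqrt s),\qquad |d(s)-c_*\sqrt s|\le C\big(M(s)+s^{3/4}\big).
\end{equation}
If $g_0>0$, then $M\sim g_0d$ and $\sqrt s=o(d)$ by Lemma \ref{lem:zeroone}. The first relation forces $g_0=\psi'(x_0)$, and that lemma gives the rest of (C).

From now on, let $g_0=0$. Then $M=o(d+\sqrt s)$. So \eqref{eq:dM} gives $M=o(\sqrt s)$ and $d\sim c_*\sqrt s$. It follows that
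\[
m_{T-s}-\psi(b_{T-s})\sim\psi'(x_0)\,c_*\sqrt s.
\]
All dates shortly before $T$ are thus regular, and $m$ and $b$ are smooth there.

\step{Step 2: a rate for the boundary} Put $s=e^{-\rho}$ and
\[
\omega_\rho(z)=p(T-s,x_0+\sqrt s\,z),\qquad c(\rho)=d(s)/\sqrt s.
\]
By \eqref{eq:rev}, the Markov property and Brownian scaling, for almost every $z$,
\begin{equation}\label{eq:OUrec}
\omega_{\rho+h}(z)=\E_z\big[\omega_\rho(\xi_h);\ \xi_a\ge-c(\rho+h-a)\text{ for }0\le a\le h\big].
\end{equation}
For large $\rho$ we have $c(\rho)\le1$, so $\omega_{\rho+1}\le P^1_1\omega_\rho$. Hence $\|\omega_\rho\|\le Cs^{\kappa(1)/2}$.

Let $\pi_s(z)$ be the probability of reaching the boundary before $T$ from $(T-s,x_0+\sqrt s\,z)$. Then
\begin{equation}\label{eq:Pi}
\Pi(s)=\sqrt s\int_{-1}^\infty\omega_\rho(z)\pi_s(z)\,dz,\qquad \pi_s(z)\le2\sN(-z)\le C\sn(z)\quad(z\ge-1).
\end{equation}
So $M(s)\le Cs^{(1+\kappa(1))/2}$. By \eqref{eq:dM}, $|c(\rho)-c_*|\le Ce^{-\theta\rho}$.

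\step{Step 3: the limiting profile} Let $\tilde\omega_\rho=e^{\kappa\rho/2}\omega_\rho$, $Q_h=e^{\kappa h/2}P^{c_*}_h$ and $G=G_{c_*}$. By \eqref{eq:OUrec}, $\omega_{\rho+h}$ lies between $P_h^{c_*-\epsilon}\omega_\rho$ and $P_h^{c_*+\epsilon}\omega_\rho$, where $\epsilon=Ce^{-\theta\rho}$. Lemma \ref{lem:OU} gives, with a smaller $\theta$,
\begin{equation}\label{eq:pert}
\|\tilde\omega_{\rho+h}-Q_h\tilde\omega_\rho\|\le Ce^{-\theta\rho}\|\tilde\omega_\rho\|,\qquad h\in[1,2].
\end{equation}
Since $\|Q_1\|=1$ and the errors are summable, $\tilde\omega_n$ is bounded along the integers. The operator $Q_1$ fixes $G$ and is a strict contraction on its orthogonal complement. So $\tilde\omega_n$ converges exponentially fast to $AG$, for some $A\ge0$. By \eqref{eq:pert}, $\tilde\omega_\rho\to AG$ along all real $\rho$.

We claim that $A>0$. Otherwise $\|\omega_n\|\le Ce^{-(\kappa/2+\theta)n}$ for some $\theta>0$. By continuity, choose $c'<c_*$ with $\kappa(c')<\kappa+2\theta$. For large $n$, we have $\omega_{n+1}\ge P_1^{c'}\omega_n$. Therefore
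\[
\langle\omega_{n+1},G_{c'}\rangle\ge e^{-\kappa(c')/2}\langle\omega_n,G_{c'}\rangle>0,
\]
which contradicts the upper bound.

For almost every $z$, $\pi_s(z)$ tends to the positive probability that $z+B_u\le-c_*\sqrt{1-u}$ for some $u<1$. So \eqref{eq:Pi} gives
\begin{equation}\label{eq:Piasy}
\Pi(s)\sim A's^{(1+\kappa)/2},\qquad A'\in(0,\infty).
\end{equation}
Likewise, with $e^{-\rho}=y^2$,
\[
y^{-\kappa}p(T-,x_0+y)=\E\big[\tilde\omega_\rho(1+W_1);\ 1+W_u\ge-d(y^2u)/y\text{ for }0<u\le1\big].
\]
As $y\downarrow0$, this tends to $A\,\E[G(1+W_1);\ 1+W_u\ge-c_*\sqrt u\text{ for }u\le1]>0$. This proves the statement about $g(T-,\cdot)$. It remains to differentiate \eqref{eq:Piasy}.

\step{Step 4: the speed of the boundary} We show that $\dot b_{T-s}\le C/\sqrt s$. First, for small $h$ and all $x$,
\begin{equation}\label{eq:term}
V(T-h,x)-V(T,x)\le Ch\big(|x-x_0|+\sqrt h\big).
\end{equation}
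For $x\ge(x_0+x_1)/2$, this follows from \eqref{eq:lipV}. For smaller $x$, bound the flow before $T$ by $C(|X_u-x_0|+M(h))$, and note that the terminal value is exponentially small.

Let $t=T-s$, $0<h\le s/2$ and $y=b_{t+h}-b_t$. By Step 1, $f(b_{t+h},m_t)\le-c\sqrt s$. So \eqref{eq:ysq} holds with $\lambda=c\sqrt s$. Apply \eqref{eq:incr} at $x=b_{t+h}$ with $L=s-h$, and use \eqref{eq:term}:
\begin{equation}\label{eq:twopass}
c\sqrt s\,y^2\le C\int_0^L\E[1+|X_u|;\tau>u]\,\Delta_u\,du+Ch\,\E\big[|X_L-x_0|+\sqrt h;\,\tau>L\big].
\end{equation}
The jump at $T$ does not enter the integral, and $\int_0^L\Delta_u\,du\le hM(s)$. Dropping the restrictions on $\tau$, the right side is at most $Ch\sqrt s$. Hence $y\le C\sqrt h$. For $s/2<h<s$, the same bound follows from $y\le d(s)$.

Thus $b$ is H\"older continuous of order $1/2$, uniformly up to $T-$. By Step 2 in the proof of Lemma \ref{lem:smooth}(i), $m$ is uniformly H\"older of an order greater than $1/2$ up to $T-$. Now return to \eqref{eq:twopass} and use \eqref{eq:surv}. The first term is at most $Cyh$, as in \eqref{eq:hy} with the inner integral taken over $(a,T)$. The second is at most $Ch(y+\sqrt s\,y/\sqrt L)\le Chy$. Hence $y\le Ch/\sqrt s$.

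\step{Step 5: the withdrawal rate} For $a\in[1/4,4]$, let
\[
p_s(a,z)=s^{-\kappa/2}p(T-sa,x_0+\sqrt s\,z).
\]
These functions are locally bounded uniformly in $s$, because $\omega_\rho(z)\le\E_z\omega_{\rho-1}(\xi_1)$ and $\tilde\omega$ is bounded in $L^2$. They solve the heat equation in reversed time. By Step 4, they vanish on uniformly Lipschitz curves. By (E1), their boundary fluxes are bounded and equicontinuous on $[1/2,2]$.

These fluxes are the derivatives of the functions $a\mapsto s^{-(1+\kappa)/2}\Pi(sa)$, which tend to $A'a^{(1+\kappa)/2}$ by \eqref{eq:Piasy}. By the Arzel\`a--Ascoli theorem, the derivatives converge as well. Taking $a=1$ gives
\[
\Pi'(s)\sim\tfrac12(1+\kappa)A's^{-(1-\kappa)/2}.
\]
Finally, $\dot m_{T-s}=e^{-\nu(T-s)}\Pi'(s)+O(1)$ and $\kappa<1$. This proves (P). \qed

\subsection{Proof of Proposition \ref{prop:postpone}}

Since $g_0=0<\psi'(x_0)$, we can choose $x\in(x_0,x_1)$ with
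\[
m_{T-}+\int_{x_0}^xg(T-,y)\,dy<\psi(x)<m_{T-}+\epsilon.
\]
Note that $\psi(x)<\psi(x_1)\le m_T$. Let $\hat m$ equal $\psi(x)$ on $[T,T+h)$ and $m$ elsewhere. Then $\hat m\in\cM$ and $\hat m\le m$, so $\cR(\hat m)\le m$. The boundary for $\hat m$ is at most $b$ everywhere and at most $x$ on $[T,T+h)$. On that interval,
\[
\cR(\hat m)_t\le1-e^{-\nu(T+h)}\P\Big(\tau\ge T,\ \min_{[T,T+h]}X>x\Big).
\]
As $h\downarrow0$, the right side tends to $m_{T-}+\int_{x_0}^xg(T-,y)\,dy<\psi(x)$. Hence $\cR(\hat m)\le\hat m$ for small $h$, and the order interval $[0,\hat m]$ contains an equilibrium $\tilde m$. Values are nonincreasing in $m$, so all depositors weakly prefer it. Since $\tilde m_T<m_T$, the path $m$ is not the smallest equilibrium. \qed

\subsection{Proof of Proposition \ref{prop:one}}

Here $\psi'$ is a constant and $b$ is finite. The integrand in \eqref{eq:rev} is jointly log-concave in $(x,W)$. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). Imposing the constraint at finitely many times and passing to the limit, we find that $g(t-,\cdot)$ and $g(t,\cdot)$ are log-concave.

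At a singular date $T$, the function $g(T-,\cdot)$, extended to $x_0$ by its right limit, is at least $\psi'$ somewhere on $[x_0,x_1]$. Without a cluster, this is Lemma \ref{lem:smooth}(ii). With a cluster, it follows from $m_T-m_{T-}\ge\psi(x_1)-\psi(x_0)$.

Suppose that $T<T'$ are both singular. For $t\in[T,T')$, the open interval $I_t=\{g(t,\cdot)>\psi'\}$ is nonempty. Otherwise $g(T'-,\cdot)$ would be bounded by a Gaussian convolution of $g(t,\cdot)$, which is continuous and strictly below $\psi'$. Define
\[
U(t,x)=1-\psi(x)-e^{-\nu t}\P(\tau>t,X_t>x),\qquad \mu(t)=\inf_{I_t}U(t,\cdot).
\]
Since $U_x=g-\psi'$, we have $\mu(t)=\min_{x\le\zeta}U(t,x)$ for any $\zeta\in I_t$. In particular,
\[
\mu(t)\le U(t,b_t)=m_t-\psi(b_t)\to0\qquad\text{as }t\uparrow T'.
\]
By log-concavity, $I_T$ has left endpoint $b_T$. So $\mu(T)=U(T,b_T)\ge0$. We reach a contradiction by showing that $\mu$ is strictly increasing.

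Fix $t_1<t_2$ in $[T,T')$. The set $\{g>\psi'\}$ is open and has convex sections, so there is a continuous choice of $\zeta(t)\in I_t$. On $\{t_1\le t\le t_2,\ x\le\zeta(t)\}$, consider the function equal to $U(t_1,x)$ at $t_1$ and to $U(t-,x)$ afterwards. It is lower semicontinuous and tends to $+\infty$ as $x\to-\infty$. Let its minimum $U_*$ be attained at $(t,x)$. Then $x<\zeta(t)$, since $U_x>0$ near $(t,\zeta(t))$.

Suppose that $t>t_1$. Ignoring withdrawals after $t-h$, and using that $\psi$ is affine, we get
\[
U_*=U(t-,x)\ge\E\,U(t-h,x+B_h).
\]
Choose $x<\zeta_1<\zeta_2<\zeta(t)$, with $\zeta_1$ close to $\zeta(t)$. For small $h$, the function $U(t-h,y)-U_*$ is nonnegative for $y\le\zeta_2$ and is at least $c>0$ on $[\zeta_1,\zeta_2]$. It is at least $-C(1+|y|)$ everywhere. As $h\downarrow0$, the Gaussian weight of $[\zeta_1,\zeta_2]$ dominates the contribution of $(\zeta_2,\infty)$. So the expectation exceeds $U_*$, which is impossible.

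The minimum is therefore attained only at $t_1$, and $\mu(t_1)<\mu(t_2)$. Smoothness at all other dates follows from Lemma \ref{lem:smooth}(i). \qed

\section{Other proofs}\label{app:other}

\subsection{Proof of Theorem \ref{thm:when}}

\step{Step 1: a necessary condition} Let $H_t(x)=\P(X_t>x)/(1-\psi(x))$. We claim that, at any singular date $T$,
\begin{equation}\label{eq:nec}
H_T(x_0)\ge1\quad\text{and}\quad H_T'(x)\le0\ \text{ for some }x\in[x_0,x_1],
\end{equation}
where we may take $x=x_0$ unless there is a panic at $T$.

Given $X_T=x$, the law of $X_0$ increases with $x$ in the likelihood ratio order. Brownian bridges increase with their endpoints. Hence $\P(\tau\ge T\mid X_T=x)$ is nondecreasing in $x$, and so is $\chi(x)=\P(\tau\ge T\mid X_T>x)$. Now
\[
e^{-\nu T}\chi(x)H_T(x)=\frac{\int_x^\infty g(T-,y)\,dy}{1-\psi(x)}.
\]
This ratio equals $1$ at $x_0$, so $H_T(x_0)\ge1$. At a cluster, its value at $x_1$ is $(1-m_T)/(1-\psi(x_1))\le1$, so $H_T(x_1)\le H_T(x_0)$. If there is no panic at $T$, then $g_0\ge\psi'(x_0)$, by Theorem \ref{thm:main} and Lemma \ref{lem:smooth}(ii). The ratio then has a nonpositive right derivative at $x_0$, so $H'_T(x_0)\le0$. This proves the claim.

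\step{Step 2: smoothness in (i)} Suppose that $\lambda:=H_T(x)\ge1$, and let $w(y)=\P(X_0>y)-\lambda(1-\psi(y))$. Since $H\vee1$ is nondecreasing, there is $a$ such that $(y-a)w(y)\ge0$ on $\mathbb R$. Let $\Psi(x)=\E\,w(x+\sigma B_T)$. As $\psi$ is affine, $\Psi=(1-\psi)(H_T-\lambda)$, which vanishes at $x$. Therefore
\[
\sigma^2T\,\Psi'(x)=\E\big[(x+\sigma B_T-a)\,w(x+\sigma B_T)\big]>0.
\]
So $H'_T>0$ wherever $H_T\ge1$. If $H_T(x_0)\ge1$, it follows that $H'_T>0$ on $[x_0,\bar x)$, and \eqref{eq:nec} fails. All positive dates are thus regular, and Lemma \ref{lem:smooth}(i) applies.

\step{Step 3: uniqueness in (i)} We use a sliding argument in the parabolic scale. Shift the state by $\alpha$ and write $n=1-m$, so that the flow is $x+\alpha n$. Let $\bar F$ be the survival function of the shifted initial state. Strict monotonicity of $H$ gives $\bar F(\lambda x)\le\lambda\bar F(x)$ for $\lambda>1$, strictly if $x\le0$.

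Let $n$ and $n'$ be two equilibria, with boundaries $b$ and $b'$. Both are continuous, by Step 2. Put $n^\lambda_t=\lambda n_{t/\lambda^2}$, and consider the set of $\lambda>1$ for which $n'\le n^\lambda$. It is closed in $(1,\infty)$. Depositors whose state stays positive never withdraw strategically, so
\[
n^\lambda_t\ge c\lambda e^{-\nu t/\lambda^2}(1+t)^{-1/2},\qquad n'_t\le e^{-\nu t}.
\]
Hence the set contains all large $\lambda$. Also, $n'_t<n^\lambda_t$ for large $t$, locally uniformly in $\lambda>1$.

Take $\lambda$ in the set. By Brownian scaling, $\lambda b_{t/\lambda^2}$ is the optimal boundary for the flow $x+\alpha n_t^\lambda$ and the discount rate $\lambda^{-2}q_{t/\lambda^2}$. Here $q_t=\nu+\beta+\eta(1-n_t)$, and we define $q'_t$ likewise. Since $n_{t/\lambda^2}\ge n'_t/\lambda$ and $\eta\le2(\nu+\beta)$,
\[
q_{t/\lambda^2}\le q'_t+\eta(1-1/\lambda)\le\lambda^2q'_t.
\]
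The comparison principle gives $b'_t\ge\lambda b_{t/\lambda^2}$. By scaling again,
\[
n'_t=e^{-\nu t}\,\E\bar F\Big(\sup_{u\le t}(b'_u-\sigma B_u)\Big)\le e^{-\nu t}\,\E\bar F\Big(\lambda\sup_{u\le t/\lambda^2}(b_u-\sigma B_u)\Big)\le e^{-\nu t(1-\lambda^{-2})}n^\lambda_t.
\]
The last inequality is strict at $t=0$, because $b_0\le0$. Thus $n'<n^\lambda$ on $[0,\infty)$. By continuity and the bound for large $t$, the set is open. It therefore equals $(1,\infty)$. Letting $\lambda\downarrow1$ gives $n'\le n$, and symmetry gives equality.

\step{Step 4: part (ii)} Let $m'=\psi(x')$ and $m''=\psi(x'')$. Then $0<m'<m''<1$. For small $\sigma$,
\begin{equation}\label{eq:AB}
1-e^{-\nu T_2}\P\Big(\min_{[0,T_2]}X>x'\Big)<m',\qquad 1-e^{-\nu t}\P\big(X_t>\underline\ell(m'')\big)>m''\quad(t\ge T_1).
\end{equation}
Indeed, as $\sigma\to0$, these inequalities become $H(x')>e^{\nu T_2}$ and $H(x'')<e^{\nu t}$. The convergence is uniform for bounded $t$, and the second inequality is automatic once $1-e^{-\nu t}>m''$. By Lemma \ref{lem:basic}, every $m\in\cM$ then satisfies
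\[
t\le T_2,\ m_t\le m'\ \Longrightarrow\ \cR(m)_t<m',\qquad t\ge T_1,\ m_t\ge m''\ \Longrightarrow\ \cR(m)_t>m''.
\]
For $T\in[T_1,T_2]$, the order interval
\[
\{m\in\cM:\ m\le m'\text{ on }[0,T),\ m\ge m''\text{ on }[T,\infty)\}
\]
is therefore invariant, and it contains an equilibrium.

No equilibrium equals $m'$ at a date $t\le T_2$, or $m''$ at a date $t\ge T_1$. Every equilibrium tends to $1$. So an equilibrium with $m_0\le m'$ cannot be continuous. This covers the latest-run equilibrium, which lies below those just constructed. Finally, if $m_0>m'$, then $m_0\le\P(X_0\le\ell(m_0))$ gives $H(\ell(m_0))\le1$. This is impossible when $H>1$ on $[x',\bar x)$.

\step{Step 5: part (iii)} Since $\inf\psi<0$, Theorem \ref{thm:main} applies to every cluster. As $\sigma\to0$, $H'_T\to H'$ uniformly on $[\ell(0),x']$ and for $T\le T_2$. The clusters in question have $x_0\in[\ell(0),x']$, so $H'_T(x_0)>0$. By Step 1, they are panics. The last assertion follows from Proposition \ref{prop:postpone}. \qed

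\subsection{Proof of Corollary \ref{cor:gauss}}

Let $z=(x-\mu_0)/\sigma_0$ and $R(z)=\sN(-z)/\sn(z)$. Then $H'(x)$ has the sign of $\mu_0+\sigma_0(z+R(z))-\alpha$. The function $z+R(z)$ has derivative $zR(z)$, so its strict minimum is $\sqrt{\pi/2}$, attained at $z=0$. If $\alpha\le\alpha_c$, then $H$ is strictly increasing, and Theorem \ref{thm:when}(i) applies.

If $\alpha_c<\alpha\le2\mu_0$, there is $x_-<\mu_0$ with $H'>0$ below $x_-$ and $H'<0$ on $(x_-,\mu_0]$. Moreover, $H(\mu_0)=\alpha/(2(\alpha-\mu_0))\ge1$. Apply Theorem \ref{thm:when}(ii) and (iii) with $x''=\mu_0$ and $x'$ slightly below $x_-$. Proposition \ref{prop:one} shows that there is no second cluster. \qed

\subsection{Proof of Proposition \ref{prop:example}}

By Lemma \ref{lem:basic} and the reflection principle, $m_t\le2\P(X_t\le\ell(m_t))$. As $a\downarrow0$, we have $\ell(a)\sim\frac12\log a$. So $\P(X_t\le\ell(a))=o(a)$, uniformly for bounded $t$. On each bounded time interval, $m$ therefore avoids some interval $(0,\epsilon)$.

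Next, $\sN(z)<1.25/(1+e^{-z})$ for all $z$. For $z\le0$, this follows from $\sN(z)\le1/(1+e^{-z})$. For $z\ge\log4$, the right side is at least $1$. In between, the right side is at least $0.625+0.27z$ by concavity, while $\sN(z)\le0.58+0.27z$. Thus $\P(X_0\le x)<\psi(x)$ for all $x$, and $m_0\le\P(X_0\le\ell(m_0))$ forces $m_0=0$. Right-continuity gives the first assertion.

For large $T$, we have $\P(X_T\le\underline\ell(1/4))\ge1/4$, since this probability tends to $1/2$. Also $\ell(0)=-\infty$. The set of paths that vanish before $T$ and satisfy $m_T\ge1/4$ is then an invariant order interval. \qed

\subsection{Proof of Proposition \ref{prop:common}}

Work in the lattice of $\mathcal F^Z$-adapted processes with paths in $\cM$. It is complete, through essential suprema and right-continuous regularization. Define $\cR$ by the smallest optimal time. The comparison principle was proved for adapted coefficients, so $\cR$ is nondecreasing.

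Compute $\underline\ell$ with volatility $(\sigma^2+\sigma_Z^2)^{1/2}$. Fix $e>0$ so small that, for small volatilities, \eqref{eq:AB} holds with $x'+e$ in place of $x'$ and $\underline\ell(m'')-e$ in place of $\underline\ell(m'')$. Let $\zeta$ be the exit time of $Z$ from $(-e,e)$. Consider the order interval defined by
\[
m\le m'\ \text{ on }[0,T\wedge\zeta),\qquad m_T\ge m''\ \text{ on }\{\zeta>T\}.
\]
Nobody withdraws strategically while her flow is positive. So a strategic withdrawal before $T\wedge\zeta$ requires $X\le x'+e$. On $\{\zeta>T\}$, comparison with the constant path $m''$ shows that everyone with $X_T\le\underline\ell(m'')-e$ has left by $T$. The interval is thus invariant and contains an equilibrium. The event $\{\zeta>T_2\}$ has the required property, and its probability tends to one as $\sigma_Z\to0$. \qed

\end{document}
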